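\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\les}{\lesssim}
\newcommand{\Lb}{\underline{L}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Quasilinear waves without decay]{Global existence for 3-D quasilinear wave equations with radial data and no decay assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the equation $\pa_t^2\phi=c(\phi)^2\Delta\phi$ in three space dimensions has global solutions for small radial data in $H^s\times H^{s-1}$, $s>3/2$, with no weight or support condition. Only a scale-invariant quadratic variation of the data has to be small, and the exponent two is optimal for the resulting bound. The proof combines local energy estimates with variable coefficients and a nonlinear trace estimate which is uniform in time.
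\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global spherically symmetric solutions of the Cauchy problem
\begin{align}
\label{eq}
&\pa_t^2\phi-c(\phi)^2\Delta\phi=0,\quad (t,x)\in(0,\infty)\times\R^3,\\
\label{data}
&\phi(0)=\phi_0\in H^s_{\rad}(\R^3),\quad \pa_t\phi(0)=\phi_1\in H^{s-1}_{\rad}(\R^3).
\end{align}
Here $c$ is a smooth positive function with $c(0)=1$, and the subscript indicates radial functions. The equation is invariant under dilations of $(t,x)$, and the critical index is $s=3/2$. We ask whether smallness in the unweighted norm of \eqref{data} implies global existence.

We begin with what is known. In three dimensions, quadratic nonlinearities can destroy arbitrarily small solutions (John \cite{John}). Equation \eqref{eq} violates the null condition when $c'(0)\ne0$, and it is the basic quasilinear example of the weak null condition of Lindblad and Rodnianski \cite{LR}. For small, smooth, compactly supported data, global existence was proved by Lindblad \cite{L92} in the radial case and by Alinhac \cite{A03} in general. Lindblad \cite{L08} extended this to arbitrary metrics depending on $\phi$. These solutions do not behave like free waves at infinity; see also Deng and Pusateri \cite{DP}. Related equations have recently been studied in one and two dimensions \cite{Su,Yu} and on hyperbolic space \cite{DW}.

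At low regularity, the local theory of Smith and Tataru \cite{ST} covers general data with $s>2$. For radial data, Zhou and Lei \cite{ZL} obtained global solutions with $s=2$, assuming compact support. Without this assumption, Hidano, Wang and Yokoyama \cite{HWY} reached the almost global lifespan $\exp(C^{-1}\ep^{-1})$ for $H^2\times H^1$ data of size $\ep$. Wang \cite{W} proved local well-posedness and almost global existence for every $s>3/2$. In dimensions four and higher, small unweighted radial data do give global solutions, by Liu and Wang \cite{LW} and Wang \cite{W}.

In all the global results for \eqref{eq} just quoted, the smallness threshold depends on the support or on a weighted norm of the data. To our knowledge, the unweighted problem has remained open for every value of $s$.

To state the answer, we recall that the $\gamma$-variation of a continuous function $u$ on an interval $J$ is
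$$V_\gamma(u;J)=\sup\Big\{\Big(\sum_k|u(r_{k+1})-u(r_k)|^\gamma\Big)^{1/\gamma}:\ r_0<r_1<\dots<r_n\ \text{in } J\Big\}.$$
We regard radial functions as even functions of $r\in\R$, and measure the data by the scale-invariant quantity
$$[\phi_0,\phi_1]_\gamma=V_\gamma\big((r\phi_1,\pa_r(r\phi_0));\R\big).$$

\begin{theorem}\label{main}
There are constants $\ep_0,C>0$, depending only on the function $c$, with the following property. Let $s\in(3/2,2]$, and let the data \eqref{data} satisfy $\ep:=[\phi_0,\phi_1]_2\le\ep_0$. Then \eqref{eq}--\eqref{data} has a global solution
$$\phi\in L^\infty_{\loc}([0,\infty);H^s_{\rad})\cap C^{0,1}_{\loc}([0,\infty);H^{s-1}_{\rad}),$$
and for all $t\ge0$,
\begin{equation}\label{bound}
|\phi|+|x||\pa\phi|\le C\ep .
\end{equation}
If $s=2$, the solution is unique in this class. If the data belong to $H^\infty=\bigcap_kH^k$, it is smooth.
\end{theorem}

By Lemma \ref{trace} below, for every $s>3/2$ we have
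$$[\phi_0,\phi_1]_2\les\|\phi_0\|_{\dot B^{3/2}_{2,1}}+\|\phi_1\|_{\dot B^{1/2}_{2,1}}\les_s\|(\nabla\phi_0,\phi_1)\|_{H^{s-1}} .$$
This settles the unweighted problem.

\begin{corollary}
For every $s>3/2$, all sufficiently small data in $H^s_{\rad}\times H^{s-1}_{\rad}$ give rise to global solutions of \eqref{eq}.
\end{corollary}

The exponent $2$ in the smallness condition cannot be increased.

\begin{theorem}\label{sharp}
Suppose that $c'(0)\ne0$. There is $\de_0>0$ such that, for any $\gamma>2$ and $\ep>0$, there are radial $C_0^\infty$ data with $[\phi_0,\phi_1]_\gamma\le\ep$ for which \eqref{eq} has no global smooth solution satisfying $|\phi|+|x||\pa\phi|\le\de_0$.
\end{theorem}

\begin{remark}
Unweighted Sobolev data lie exactly at this threshold. Let $0\ne\chi\in C_0^\infty((0,1))$, $\phi_0=0$, and $r\phi_1=\sum_{k\ge2}k^{-1/2}(\log k)^{-1}\chi(r-k)$ for $r>0$. These data belong to $H^\infty$, but $[\phi_0,\phi_1]_\gamma=\infty$ for every $\gamma<2$.
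\end{remark}

\begin{remark}
For $s<2$ we understand $c^2\Delta\phi$ as $\nabla\cdot(c^2\nabla\phi)-2cc'|\nabla\phi|^2$. We do not address uniqueness in that range; see \cite{W} for the local theory. Theorem \ref{sharp} shows that the solution leaves the small data regime. It does not assert blow-up.
\end{remark}

We finally explain the method. As in Liu and Wang \cite{LW} and in \cite{HWY}, a trace estimate bounds the derivatives of the metric by a power of $r$. A local energy estimate with variable coefficients, which goes back to Metcalfe and Sogge \cite{MS}, then propagates the Sobolev norms. In three dimensions this loop loses a logarithm of time, because the trace estimate itself depends on those norms.

We therefore prove a nonlinear trace estimate, Proposition \ref{key}, whose right side involves only the data. It bounds the null derivatives of $\phi$ by the quadratic variation carried by nearby characteristics. The characteristics are strongly distorted over long times, but quadratic variation is insensitive to reparametrization. The main tool is a weighted energy identity in strips between characteristics, Lemma \ref{strip}.

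Several ingredients are borrowed. Integration along the characteristics of \eqref{eq} was used in \cite{L92,ZL}. Measuring $\pa(r\phi)$ by a scale-invariant variation, and recovering $\phi$ as an average, are ideas from Christodoulou's bounded variation theory \cite{Ch}. Quadratic variation is due to Wiener, and was brought into dispersive equations by Koch and Tataru \cite{KT}. The weights in Proposition \ref{key} are modelled on Tao's frequency envelopes \cite{Tao}.

\subsubsection*{Notations}
We write $\pa=(\pa_t,\nabla)$, and $\osc(u;J)$ for the oscillation of $u$ on $J$. The symbols $\les$, $\sim$ and $O(\cdot)$ involve constants depending only on the function $c$, unless a subscript indicates otherwise. In particular, they do not depend on the parameters $T$, $\de$, $M$, $N$ introduced below. Along a characteristic, $dr$ is understood as a positive measure.

\section{Preliminaries}

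The map $u\mapsto ru$ is a multiple of an isometry from $L^2_{\rad}(\R^3)$ onto the odd functions in $L^2(\R)$, and it intertwines $\Delta$ with $\pa_r^2$. For radial $\phi$, put
$$p=\pa_t(r\phi),\qquad q=\pa_r(r\phi).$$
Then $\|(p,q)\|_{H^{s-1}(\R)}\sim\|\pa\phi\|_{H^{s-1}(\R^3)}$, and likewise for homogeneous Besov norms. Moreover,
\begin{equation}\label{avg}
\phi(t,r)=\int_0^1q(t,\vartheta r)\,d\vartheta,\qquad r\phi_t=p,\qquad r\phi_r=q-\phi .
\end{equation}
With $c=c(\phi)$, equation \eqref{eq} becomes
\begin{equation}\label{pq}
p_t=c^2q_r,\qquad q_t=p_r .
\end{equation}

\begin{lemma}[Trace estimates]\label{trace}
Let $0<\sigma\le1/2$. For a function $u$ on $\R$ and a bounded interval $J$,
\begin{equation}\label{tr1}
V_2(u;\R)\les\|u\|_{\dot B^{1/2}_{2,1}},\qquad V_2(u;J)\les_\sigma|J|^\sigma\|u\|_{H^{1/2+\sigma}} .
\end{equation}
Consequently, for radial $\phi$ and $r>0$,
\begin{equation}\label{tr2}
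r|\pa\phi|\les V_2((p,q);[0,r])\les_\sigma r^\sigma\|\pa\phi\|_{H^{1/2+\sigma}(\R^3)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $|y-z|^2\le2\big|y|y|-z|z|\big|$ for real $y,z$, we have $V_2(u;\R)^2\le4\|u\|_{L^2}\|u'\|_{L^2}$. Also $V_2(u;J)\le|J|^{1/2}\|u'\|_{L^2}$, which gives the case $\sigma=1/2$. A Littlewood--Paley piece $u_j$ thus satisfies
$$V_2(u_j;J)\les\min(2^{j/2},|J|^{1/2}2^j)\|u_j\|_{L^2}.$$
Summation in $j$ proves \eqref{tr1}. Then \eqref{tr2} follows from \eqref{avg} and $p(t,0)=0$.
\end{proof}

The next lemma is a one-dimensional form of the local energy estimates of \cite{MS,HWY}.

\begin{lemma}[Local energy estimates]\label{LE}
Let $0<\nu<1$, $K\ge1$, and $\varpi=1+|r|^{\nu-1}$. Suppose that $K^{-1}\le c(t,r)\le K$ and $|\pa c|\le K\varpi$ on $(0,T)\times\R$. Let $U_\pm\in H^1((0,T)\times\R)$, and suppose that $U=(U_+,U_-)$ satisfies
$$|(\pa_t\mp c\pa_r)U_\pm|\le K\varpi|U|+|H| .$$
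Then, for $t\le T$,
\begin{equation}\label{LEest}
\|U(t)\|_{L^2}^2+\int_0^t\!\!\int\varpi|U|^2\,dr\,dt'\les_{\nu,K,T}\|U(0)\|_{L^2}^2+\int_0^t\!\!\int\varpi^{-1}|H|^2\,dr\,dt' .
\end{equation}
If $H=0$, and $c$ and $U$ are bounded $C^1$ functions, then also $\|U(t)\|_{L^\infty}\les_{\nu,K,T}\|U(0)\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Put $\varpi_1=\varpi1_{|r|<\tau}$ and $\omega=\exp(n\int_0^r\varpi_1)$. Given $n$, we take $\tau$ so small that $1/2\le\omega\le2$. Multiplying by $\omega^{\pm1}U_\pm$ and integrating gives
$$\frac d{dt}\int\sum_\pm\omega^{\pm1}U_\pm^2\,dr+\frac n{2K}\int\varpi_1|U|^2dr\le C_K\int\big(\varpi|U|^2+\varpi^{-1}|H|^2\big)dr,$$
with $C_K$ independent of $n$. Choose $n=2K(C_K+1)$. Since $\varpi-\varpi_1$ is bounded, Gronwall's inequality yields \eqref{LEest}.

Along a characteristic, the integral of $\varpi$ over a time interval of length $\tau$ is $\les_{\nu,K}\tau+\tau^\nu$. Hence $\|U\|_{L^\infty}$ at most doubles on time intervals of a fixed length. This proves the last assertion.
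\end{proof}

We shall also use the structure of \eqref{eq} along its characteristics. For a smooth radial solution and $r\ge0$, define
$$L=\pa_t+c\pa_r,\quad \Lb=\pa_t-c\pa_r,\quad \theta=\tfrac12\log c,\quad \kappa=\frac{c'}{2c^{3/2}},\quad v=\int_0^\phi\sqrt{c(y)}\,dy,$$
$$g=\frac{rL\phi}{\sqrt c}=\frac{p+c(q-\phi)}{\sqrt c},\qquad h=\frac{r\Lb\phi}{\sqrt c}=\frac{p-c(q-\phi)}{\sqrt c},$$
and $\alpha=g+v$, $\beta=h-v$. On the axis $r=0$ we have $g=h=0$ and $\alpha=-\beta$. Near the origin of $\R^3$, the triples $(p,q,\phi)$ and $(\alpha,h,v)$ are smooth functions of each other.

\begin{lemma}\label{ident}
We have
\begin{gather}
\label{id1}
Lv=\frac{cg}r,\quad \Lb v=\frac{ch}r,\quad L\theta=\frac{\kappa cg}r,\quad \Lb\theta=\frac{\kappa ch}r,\quad L(rv)=c\alpha,\\
\label{id2}
\Lb\alpha=-h\Lb\theta=-\frac{\kappa ch^2}r,\qquad L\beta=-gL\theta=-\frac{\kappa cg^2}r .
\end{gather}
Moreover, for arbitrary constants $p_*,q_*$, the functions
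\begin{equation}\label{ab}
a=\frac{p-p_*+c(q-q_*)}{\sqrt c},\qquad b=\frac{p-p_*-c(q-q_*)}{\sqrt c}
\end{equation}
satisfy
\begin{equation}\label{id3}
\Lb a=-b\Lb\theta,\qquad Lb=-aL\theta .
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{id1} follow from the definitions. By \eqref{pq},
$$\Lb(\sqrt c\,a)=(q-q_*)\Lb c=\sqrt c\,(a-b)\Lb\theta,$$
which is the first identity in \eqref{id3}. The second is obtained in the same way. For $p_*=q_*=0$ we have $\alpha=a-\sqrt c\,\phi+v$, so that
$$\Lb\alpha=-(b+\sqrt c\,\phi)\Lb\theta=-h\Lb\theta .$$
The computation for $\beta=b+\sqrt c\,\phi-v$ is analogous.
\end{proof}

We call $\int h^2\,dr/r$ the \emph{flux} of a segment of an incoming characteristic ($\dot r=-c$), and $\int g^2\,dr/r$ the flux of a segment of an outgoing one ($\dot r=c$). By \eqref{id2}, the fluxes control the changes of $\alpha$ and $\beta$ along these segments.

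\section{Global Existence}

In this section we prove Theorem \ref{main}. We first bound smooth solutions in terms of $\ep$ and the $H^s$ norm of the data, and then pass to the limit.

\subsection{Approximate solutions}
Let $\phi^k$ be the solution with data $e^{\Delta/k}(\phi_0,\phi_1)\in H^\infty$. This regularization convolves $(p,q)|_{t=0}$ with a Gaussian, so it increases neither $[\phi_0,\phi_1]_2$ nor the Sobolev norms. By the classical local theory \cite[Chapter 6]{Ho}, $\phi^k$ is radial and belongs to $C^\infty([0,T_*);H^\infty)$ for a maximal $T_*>0$. As the metric depends only on the unknown, Moser's inequalities show that $\|(\phi^k,\pa\phi^k)\|_{L^\infty}$ is unbounded on $[0,T_*)$ if $T_*<\infty$.

We drop the index $k$ until Section \ref{conv}. For $T<T_*$, let $S_T=[0,T]\times[0,\infty)$, and let $\Theta(T)$ be the sum of $\sup_{S_T}(|\phi|+|g|+|h|)$ and the square root of the supremum of the fluxes of all characteristic segments in $S_T$. Since $(g^2+h^2)/r$ is bounded on $S_T$, the function $\Theta$ is continuous. Since $p$ and $q$ vanish at infinity, $\Theta(0)\les\ep$. We make the bootstrap assumption
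\begin{equation}\label{boot}
\Theta(T)\le\de,
\end{equation}
where $\de$ is a small constant depending only on $c$. By \eqref{id1} and \eqref{id2}, in $S_T$ we then have
\begin{equation}\label{small}
|c-1|+|p|+|q|+r|\pa c|+r|L\kappa|+r|Lh|\les\de .
\end{equation}

\subsection{Characteristics}
Extend $c(\phi(t,r))$ to all times by freezing it for $t<0$ and for $t>T$. Let $X(t,r)$ and $Y(t,r)$ be the times at which the incoming and the outgoing characteristic through $(t,r)$ meet the axis. We use these \emph{labels} as coordinates on $\{r\ge0\}=\{X\ge Y\}$. They satisfy
\begin{equation}\label{labels}
X-t=(1+O(\de))r,\qquad t-Y=(1+O(\de))r .
\end{equation}
In particular $X-Y\sim r$. The Jacobian of these coordinates is not uniformly controlled, and we use the following substitute.

\begin{lemma}\label{geom}
Let $I$ be an interval of length at most $\ell\le R$, and let $\mathcal S=\{X\in I,\ r\le R\}$. The intersection of $\mathcal S$ with a line $\{t=\mathrm{const}\}$, or with an outgoing characteristic, has $dr$-measure $\les\ell^{3/4}R^{1/4}$. The area of $\mathcal S$ is $\les\ell^{3/4}R^{5/4}$. The same holds for $\{Y\in I,\ r\le R\}$, with incoming characteristics in place of outgoing ones.
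\end{lemma}

\begin{proof}
Let $I=[X_1,X_2]$, and let $d(t)$ be the width of $\{X\in I\}$ at time $t$. For $t\ge X_1-\ell$ we have $d\les\ell$ by \eqref{labels}. For earlier times, $|c_r|\les\de/r$ gives $|d'|\les\de d/(X_1-t)$. If $\de$ is small, it follows that $d\les\ell^{3/4}(X_1-t)^{1/4}$. On $\mathcal S$ we have $X_1-t\les R$, which proves the claims for time slices and for the area.

An outgoing characteristic moves to the right, while the right edge of the strip moves to the left. It therefore travels inside the strip a distance no larger than the width at the time of entry. The statements for $Y$ follow by reversing time.
\end{proof}

The next lemma compares two incoming characteristics. It applies to $(\mathcal A,\mathcal B)=(\alpha,h)$ and to $(\mathcal A,\mathcal B)=(a,b)$.

\begin{lemma}[Weighted energy identity]\label{strip}
Suppose that $\Lb\mathcal A=-\mathcal B\Lb\theta$. Let $Y_1<X_1<X_2$, with $(X_1,Y_1)$ and $(X_2,Y_1)$ in $S_T$. Put
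$$\Sigma=\{t\ge0,\ X_1\le X\le X_2,\ Y\le Y_1\},\qquad \Sigma_0=\Sigma\cap\{t=0\}.$$
Then
\begin{multline}\label{stripest}
|\mathcal A(X_2,Y_1)-\mathcal A(X_1,Y_1)|\les\osc(\mathcal A;\Sigma_0)+\de\int_{\Sigma_0}|\mathcal B|\frac{dr}r\\
+\iint_\Sigma\big(\de|\mathcal B|+r|h||L\mathcal B|\big)\frac{dr\,dt}{r^2}.
\end{multline}
\end{lemma}

\begin{proof}
Let $Q=\kappa\mathcal Bh/(2r)$, so that $\Lb\mathcal A=-2cQ$. The form $Q(c\,dt-dr)$ equals $-d\mathcal A$ on incoming characteristics and vanishes on outgoing ones. On $\Sigma_0$ it equals $-Q\,dr$. By \eqref{small},
$$|Q_t+(cQ)_r|=|LQ+c_rQ|\les\de r^{-2}|\mathcal B|+r^{-1}|h||L\mathcal B| .$$
Green's theorem on $\Sigma$ gives \eqref{stripest}.
\end{proof}

\subsection{A-priori estimates}
We first encode the data in a measure. Let $u=(p,q,\phi)|_{t=0}$. By \eqref{avg} and Minkowski's inequality, the variation of $\phi_0$ on $J$ is at most the average of the variations of $q(0,\cdot)$ on the intervals $\vartheta J$. Hence $V_2(u;\R)\les\ep$, and $u$ obeys the second bound in \eqref{tr1} with $\|(p,q)(0)\|_{H^{1/2+\sigma}}$ on the right.

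Let $\mu_0$ be the Stieltjes measure on $[0,\infty)$ of the nondecreasing function $r\mapsto V_2(u;[0,r])^2$. The square of $V_2$ is superadditive with respect to intervals, while $V_2$ itself is subadditive. Thus
\begin{equation}\label{mu0}
\osc(u;J)^2\le\mu_0(J)\les\ep V_2(u;J)
\end{equation}
for every interval $J$, and $\mu_0$ has no atoms. Let $\mu$ be the sum of the images of $\mu_0$ under the maps $X(0,\cdot)$ and $Y(0,\cdot)$. It is a measure on the line of labels, with $\mu(\R)\les\ep^2$. If $F$ is a Lipschitz function of $(p,q,\phi)$ with Lipschitz constant $O(1)$, and $J$ is an interval of the initial line, then
\begin{equation}\label{D}
\osc(F;J)^2\les\min\big(\mu(X(J)),\mu(Y(J))\big).
\end{equation}

For $z>0$, set
$$\Lambda(z)=\min(z,z^{-1})^{1/2},\qquad \lambda(z)=\max(z,z^{-1})^{1/4}.$$
Note that
\begin{equation}\label{Lam}
\Lambda(z/z')\le\lambda(z')^2\Lambda(z),\qquad \int_0^R\Lambda(z/r)\frac{dr}r\les\min\big(1,(R/z)^{1/2}\big).
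\end{equation}
For $X>Y$, define
\begin{align*}
A(X,Y)&=\int_{Z<X}\Lambda\Big(\frac{|Z-Y|}{X-Y}\Big)d\mu(Z),\\
B(X,Y)&=\int_{Z<X}\Lambda\Big(\frac{X-Z}{X-Y}\Big)d\mu(Z).
\end{align*}

\begin{proposition}[Nonlinear trace estimates]\label{key}
If \eqref{boot} holds with $\de$ sufficiently small, then $g^2\les A$ and $h^2\les B$ in $S_T$.
\end{proposition}

The proof uses no property of $\mu$ other than \eqref{D}. We may therefore add $\eta e^{-|Z|}dZ$ to $\mu$ and let $\eta\to0$ at the end. Fix $\bar X>0$, and let $M$ be the least constant such that
\begin{equation}\label{M}
|g|\le MA^{1/2},\qquad |h|\le MB^{1/2}\qquad\text{in } \mathcal K=S_T\cap\{X\le\bar X\}.
\end{equation}
On the compact set $\mathcal K$ we have $|g|+|h|\le C'r$ and $A,B\ge r/C'$ for some $C'$, so $M$ is finite. Lemmas \ref{lemB} and \ref{lemA} below give $M\les1+\de M$. Hence $M\les1$ for small $\de$, and the proposition follows since $\bar X$ is arbitrary.

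In both lemmas, $P=(X_0,Y_0)$ is a point of $\mathcal K$ off the axis. Only points in its causal past are used, and these lie in $\mathcal K$. All our hypotheses are invariant under dilations, with $\mu$ transported accordingly, so we normalize
$$X_0-Y_0=1,\qquad r_P:=r(P)\sim1 .$$
Let $\mathcal C$ be the part of the outgoing characteristic $Y=Y_0$ which lies in $t\ge0$ and ends at $P$. Its initial point $P_0$ has radius $r_0$. It lies on the axis if $Y_0\ge0$, and on the initial line if $Y_0<0$. By \eqref{id1},
\begin{equation}\label{rv}
r_Pv(P)=r_0v(P_0)+\int_{\mathcal C}\alpha\,dr .
\end{equation}

\begin{lemma}\label{lemB}
We have $|h(P)|\les(1+\de M)B(P)^{1/2}$.
\end{lemma}

\begin{proof}
Put $m^2=B(P)=\int_{Z<X_0}\Lambda(X_0-Z)\,d\mu$. Let $\mathcal F$ be the flux of $\mathcal C$. By \eqref{id2} and \eqref{rv},
\begin{equation}\label{hrep}
h(P)=\frac{r_0}{r_P}h(P_0)+\frac1{r_P}\int_{\mathcal C}\big(\alpha+\beta(P_0)\big)dr+O(\mathcal F).
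\end{equation}

We start with $\mathcal F$. By \eqref{M},
$$\mathcal F\les M^2\int_{Z<X_0}\int_{\mathcal C\cap\{X>Z\}}\Lambda\Big(\frac{|Z-Y_0|}r\Big)\frac{dr}r\,d\mu(Z).$$
If $X_0-Z\ge1/2$, the inner integral is $\les\Lambda(X_0-Z)$ by \eqref{Lam}. If $X_0-Z<1/2$, then $r\sim1$ on the domain of integration, and Lemma \ref{geom} bounds the inner integral by $C(X_0-Z)^{3/4}$. Hence $\mathcal F\les M^2m^2$. Also $\mathcal F\le\de^2$ by \eqref{boot}. Taking the geometric mean gives
$$\mathcal F\les\de Mm .$$

The first term in \eqref{hrep} is present only if $Y_0<0$. In that case $X_0\ge1/3$ by \eqref{labels}. Since $h$ vanishes at the origin, \eqref{D} gives $|h(P_0)|\les\mu([Y_0,0])^{1/2}\les m$.

By Lemma \ref{geom}, $\int_{\mathcal C}(X_0-X)^{-1/4}dr\les1$. It therefore suffices to prove that, on $\mathcal C$,
\begin{equation}\label{goalB}
|\alpha(X,Y_0)+\beta(P_0)|\les(1+\de M)m\,(X_0-X)^{-1/4}.
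\end{equation}
Directly from the definition of $m$,
\begin{equation}\label{massB}
\mu([Y_0,X])^{1/2}\le m(X_0-X)^{-1/4}.
\end{equation}
Let $\mathcal F_X$ be the flux of the part of the incoming characteristic $X$ on which $t\ge0$, $Y\le Y_0$ and $r\le3$. By \eqref{M} and \eqref{Lam},
$$\mathcal F_X\les M^2\int_{Z<X}\min\big(1,(X-Z)^{-1/2}\big)d\mu\les M^2m^2(X_0-X)^{-1/2}.$$
The last step is seen by separating the cases $X_0-Z\le2$ and $X_0-Z>2$. Using \eqref{boot} again, we get
\begin{equation}\label{FX}
\mathcal F_X\les\de Mm\,(X_0-X)^{-1/4}.
\end{equation}

\emph{Case $Y_0\le1$.} The incoming characteristics with $X\le X_0$ stay in $r\le3$ for $t\ge0$. So $\alpha(X,Y_0)$ differs by $O(\mathcal F_X)$ from the initial value of $\alpha$ on the same characteristic.

If $Y_0\ge0$, then $-\beta(P_0)=\alpha(Y_0,Y_0)$ is of the same form, with $X$ replaced by $Y_0$. The two initial values differ by $O(\mu([Y_0,X])^{1/2})$, by \eqref{D}. If $Y_0<0$, we compare the initial value of $\alpha$, and $-\beta(P_0)$, with the common value $\alpha=-\beta$ at the origin. By \eqref{D}, both differences are again $O(\mu([Y_0,X])^{1/2})$. In either situation, \eqref{goalB} follows from \eqref{massB} and \eqref{FX}.

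\emph{Case $Y_0>1$.} With $Y_1=Y_0-1$, we have
$$\alpha(X,Y_0)+\beta(P_0)=\alpha(X,Y_1)-\alpha(Y_0,Y_1)+O(\mathcal F_X+\mathcal F_{Y_0}).$$
Apply Lemma \ref{strip} to $(\alpha,h)$ with $X_1=Y_0$ and $X_2=X$. At a point $(X',Y)\in\Sigma$ we have $r\gtrsim1$ and $0\le X_0-X'\le1$. Separating again the cases $X_0-Z\le2$ and $X_0-Z>2$, we find that
$$\Lambda\Big(\frac{X'-Z}{X'-Y}\Big)\les r^{1/2}\Lambda(X_0-Z),\qquad Z<X'.$$
Thus $|h|\les Mm\,r^{1/4}$ in $\Sigma$. By \eqref{small} and Lemma \ref{geom}, the two integral terms in \eqref{stripest} are bounded by
$$C\de Mm\sum_{j\ge0}2^{-j/2}\les\de Mm .$$
Finally, $\osc(\alpha;\Sigma_0)\les\mu([Y_0,X])^{1/2}$. This proves \eqref{goalB}.
\end{proof}

The same argument does not work for $g$, because $A$ gives almost no weight to labels close to $Y_0$. We need a cancellation, and it comes from the freedom to choose the constants in \eqref{ab}.

\begin{lemma}\label{lemA}
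We have $|g(P)|\les(1+\de M)A(P)^{1/2}$.
\end{lemma}

\begin{proof}
Put $m^2=A(P)=\int_{Z<X_0}\Lambda(|Z-Y_0|)\,d\mu$. For intervals $I\subset(-\infty,X_0]$,
\begin{equation}\label{massA}
\mu(I)^{1/2}\le m\sup_{Z\in I}\lambda(|Z-Y_0|).
\end{equation}
By \eqref{M} and the first inequality in \eqref{Lam},
\begin{equation}\label{cone}
|h|\les Mm\lambda(r)\ \text{ on } \{X=Y_0,\ t\ge0\},\qquad |g|\les Mm\lambda(r)\ \text{ on } \mathcal C .
\end{equation}
We work in the compact region
$$\mathcal R=\{t\ge0,\ Y_0\le X\le X_0,\ Y\le Y_0\}.$$
There we write $\xi=X-Y_0\in[0,1]$ and $y=Y_0-Y\ge0$, so that $r\sim\xi+y$. Outgoing characteristics enter $\mathcal R$ through the curve
$$\Gamma=\mathcal R\cap(\{X=Y_0\}\cup\{t=0\}).$$
This curve is parametrized by $r$, and it contains a point $P_1$ of radius $r_P$. Choose the constants in \eqref{ab} so that
$$a(P)=0,\qquad b(P_1)=0 .$$
By \eqref{small}, this linear system has a unique solution, and $|p_*|+|q_*|\les\de$.

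\emph{Step 1: the values of $b$ on $\Gamma$.} We claim that
\begin{equation}\label{bGamma}
|b|\les(1+M)m\lambda(r)\les(1+M)m\lambda(y)\qquad\text{on }\Gamma .
\end{equation}
The second inequality holds because $y\les r\les1+y$. For the first, it suffices to bound the oscillation of $(p,q,\phi)$ along $\Gamma$ between $P_1$ and the point of radius $r$.

On the part in $\{X=Y_0\}$, we have $|dv|+|d\alpha|\les|h|\,dr/r$ by \eqref{id1} and \eqref{id2}. So \eqref{cone} gives the required bound for $(\alpha,h,v)$, and hence for $(p,q,\phi)$. On the part in $\{t=0\}$, we use \eqref{D} and \eqref{massA}, with the labels $Y$ if $Y_0\ge0$ and the labels $X$ if $Y_0<0$. In either case, \eqref{labels} shows that the distance from the label to $Y_0$ is comparable to the radius. This proves \eqref{bGamma}.

\emph{Step 2: a weighted bound in $\mathcal R$.} Let $N<\infty$ be the least constant such that
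$$|a|\le N(\xi^{-1/4}+y^{1/4}),\qquad |b|\le N\lambda(y)\qquad\text{in }\mathcal R .$$
In the following sums, $\ell\le1$, $\ell'$ and $R$ are dyadic numbers representing the sizes of $\xi$, $y$ and $r$. Each term is estimated by Lemma \ref{geom}.

Integrating \eqref{id3} along an outgoing characteristic from $\Gamma$, we obtain
\begin{equation}\label{b}
\begin{split}
|b|&\les(1+M)m\lambda(y)+\de N\sum_{\ell}(\ell^{-1/4}+y^{1/4})\Big(\frac\ell{\ell+y}\Big)^{3/4}\\
&\les\big((1+M)m+\de N\big)\lambda(y).
\end{split}
\end{equation}
Integrating backward from $P$ along $X=X_0$, we obtain
\begin{equation}\label{a0}
|a(X_0,Y)|\les\de N\sum_{\ell'\les y}\lambda(\ell')\min(\ell',1)^{3/4}\les\de N(1+y^{1/4}).
\end{equation}
Next we apply Lemma \ref{strip} to $(a,b)$, with $X_1=X$, $X_2=X_0$ and $Y_1=Y$. By \eqref{D} and \eqref{massA}, $\osc(a;\Sigma_0)\les m\xi^{-1/4}$. By \eqref{bGamma},
$$\int_{\Sigma_0}|b|\frac{dr}r\les(1+M)m\sum_{\ell\gtrsim\xi}\sum_{R\gtrsim\ell}\lambda(R)\Big(\frac\ell R\Big)^{3/4}\les(1+M)m\,\xi^{-1/4}.$$
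Since $r|h||Lb|\les\de|a|$, the double integral in \eqref{stripest} is at most a constant times
$$\de N\sum_{\ell\gtrsim\xi}\sum_{\ell'}\big(\ell^{-1/4}+\lambda(\ell')\big)\min\Big(\frac\ell{\ell'},\frac{\ell'}\ell\Big)^{3/4}\les\de N\xi^{-1/4}.$$
Therefore
\begin{equation}\label{a1}
|a(X,Y)-a(X_0,Y)|\les(m+\de Mm+\de N)\xi^{-1/4}.
\end{equation}
Together, \eqref{b}, \eqref{a0} and \eqref{a1} give $N\les(1+M)m+\de N$, so $N\les(1+M)m$. We insert this in \eqref{a1} with $Y=Y_0$. Since $a(P)=0$ and $\xi\sim r$ on $\mathcal C$, we conclude that
\begin{equation}\label{aC}
|a|\les(1+\de M)m\,r^{-1/4}\qquad\text{on }\mathcal C .
\end{equation}

\emph{Step 3: return to $g$.} The difference
$$\alpha-a=p_*/\sqrt c+\sqrt c\,(q_*-\phi)+v$$
is a function of $\phi$ alone, and its derivative is $O(\de)$. On $\mathcal C$ we have $|v(P)-v|\les Mm\,r^{-1/4}$, by \eqref{id1} and \eqref{cone}. So \eqref{aC} implies
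$$|\alpha(P)-\alpha|\les(1+\de M)m\,r^{-1/4}\qquad\text{on }\mathcal C .$$
By \eqref{rv},
$$r_Pg(P)=r_0g(P_0)+r_0\big(\alpha(P)-\alpha(P_0)\big)+\int_{\mathcal C}\big(\alpha(P)-\alpha\big)dr .$$
If $r_0>0$, then $r_0\sim|Y_0|\les1$, and \eqref{D} and \eqref{massA} give
$$|g(P_0)|\les\mu([0,X(P_0)])^{1/2}\les mr_0^{-1/4}.$$
All three terms are thus $O((1+\de M)m)$. This completes the proof of the lemma, and of Proposition \ref{key}.
\end{proof}

\subsection{Boundedness of the approximate solutions}
We now fix $\de$. Proposition \ref{key} gives $|g|+|h|\les\mu(\R)^{1/2}\les\ep$. By Fubini's theorem and \eqref{Lam}, it also shows that every flux in $S_T$ is $\les\mu(\R)\les\ep^2$. Integrating \eqref{id2} from the initial line, we get $|\alpha|\les\ep$, and hence $|\phi|\sim|\alpha-g|\les\ep$.

Thus \eqref{boot} implies $\Theta(T)\les\ep$. If $\ep_0$ is sufficiently small, continuity shows that \eqref{boot} and \eqref{bound} hold for every $T<T_*$.

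\begin{lemma}\label{global}
Let $\ep\le\ep_0$, $s\in(3/2,2]$ and $\|\phi_0\|_{H^s}+\|\phi_1\|_{H^{s-1}}\le E$. Then $T_*=\infty$, and for every $T_1<\infty$,
$$\sup_{t\le T_1}\big(\|\phi(t)\|_{H^s}+\|\pa_t\phi(t)\|_{H^{s-1}}\big)\les_{s,E,T_1}1 .$$
If $s=2$, we also have $\|(1+|r|^{-1/2})^{1/2}q_r\|_{L^2((0,T_1)\times\R)}\les_{E,T_1}1$.
\end{lemma}

\begin{proof}
Let $T<\min(T_*,T_1)$ and $\sigma=s-3/2$. In this proof, constants may depend on $s$, $E$ and $T_1$. By \eqref{mu0} and \eqref{tr1}, $\mu_0(J)\les|J|^\sigma$. Lemma \ref{geom} then gives $\mu(I)\les|I|^{3\sigma/4}$ for intervals $I\subset[-2,T_1+2]$.

Consider a point of $S_T$ with $\rho=X-Y\le1$. We split the integral defining $A$ at distance $\sqrt\rho$ from $Y$, and the one defining $B$ at distance $\sqrt\rho$ from $X$. This yields $A+B\les\rho^{3\sigma/8}+\rho^{1/4}$. By Proposition \ref{key} and \eqref{bound},
$$|\pa c(\phi)|\les1+|r|^{\nu-1},\qquad \nu=\sigma/6 .$$

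Now regard \eqref{pq} as a linear system on $\R$ with the given smooth coefficient $c$. For any solution of it,
\begin{align*}
(\pa_t\mp c\pa_r)(p\pm cq)&=O(|\pa c|\,|q|),\\
(\pa_t\mp c\pa_r)(p_r\pm cq_r)&=O\big(|\pa c|(|p_r|+|q_r|)\big).
\end{align*}
By Lemma \ref{LE}, the solution operator is bounded on $L^2$ and on $H^1$, uniformly in $T$. By interpolation it is bounded on $H^{s-1}$. This controls $\|\pa\phi\|_{H^{s-1}}$, and integration in time controls $\|\phi\|_{L^2}$.

The last assertion of Lemma \ref{LE} bounds $\|(p_r,q_r)(t)\|_{L^\infty}$ by a multiple of its initial value. By \eqref{avg}, $\|\pa\phi\|_{L^\infty}$ is then bounded uniformly in $T$. Hence $T_*\ge T_1$, and $T_1$ is arbitrary.

If $s=2$, the $H^2$ bound and \eqref{tr2} give $|\pa c|\les|r|^{-1/2}$. Applying \eqref{LEest} with $\nu=1/2$ to $p_r\pm cq_r$ proves the weighted estimate.
\end{proof}

\subsection{Convergence and uniqueness}\label{conv}
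By Lemma \ref{global}, on each finite time interval the functions $\phi^k$ are bounded in $L^\infty H^s\cap C^{0,1}H^{s-1}$. By the equation, $\pa_t^2\phi^k$ is bounded in $L^\infty H^{-2}$. The theorems of Rellich and Arzel\`a--Ascoli give a subsequence which converges locally uniformly, and in $C([0,T];H^1_{\loc})\cap C^1([0,T];L^2_{\loc})$ for every $T$.

This suffices to pass to the limit in $\pa_t^2\phi=\nabla\cdot(c^2\nabla\phi)-2cc'|\nabla\phi|^2$ and in the initial conditions. The limit $\phi$ inherits \eqref{bound} and the bounds of Lemma \ref{global}. For data in $H^\infty$ no regularization is needed, and the solution is smooth.

Finally, let $s=2$, and let $\tilde\phi$ be another solution in the class of Theorem \ref{main} with the same data. Put $\tilde c=c(\tilde\phi)$ and $z=r(\tilde\phi-\phi)$. On $[0,T]$, Sobolev's inequality and \eqref{tr2} show that $\tilde c$ satisfies the hypotheses of Lemma \ref{LE} with $\nu=1/2$. The functions $U_\pm=z_t\pm\tilde cz_r$ belong to $H^1((0,T)\times\R)$, because $\pa\tilde c\in L^\infty_tL^2_r$ by Hardy's inequality. They satisfy
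$$(\pa_t\mp\tilde c\pa_r)U_\pm=O(|\pa\tilde c||z_r|)+H,\qquad H=(\tilde c^2-c(\phi)^2)q_r .$$
Since $|\tilde\phi-\phi|\le|r|^{-1/2}\|z_r(t)\|_{L^2}$, estimate \eqref{LEest} gives
$$\|U(t)\|_{L^2}^2\le C'\int_0^t\|\varpi^{1/2}q_r(t')\|_{L^2}^2\|U(t')\|_{L^2}^2\,dt' .$$
The first factor in the integrand is integrable by Lemma \ref{global}. Gronwall's inequality gives $U=0$, so $\tilde\phi=\phi$. The proof of Theorem \ref{main} is complete.

\section{Optimality of the Exponent}

We prove Theorem \ref{sharp} by sending incoming waves of equal height through many different scales. Choose $\chi\in C_0^\infty((1,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[5/4,7/4]$. For $\eta>0$ and $n\ge1$, let
$$\phi_0=0,\qquad r\phi_1=p_0(r)=\eta\sum_{j=1}^n\chi(10^{-j}r),\quad r\ge0 .$$
Then $[\phi_0,\phi_1]_\gamma\les\eta n^{1/\gamma}$. We take $n$ to be the integer part of $\eta^{-2}\log(1/\eta)$, so that this quantity tends to zero with $\eta$ when $\gamma>2$.

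Suppose that the solution is global and smooth, with $|\phi|+|g|+|h|\le\de$. Here $\de$ is a small constant, chosen so that $\kappa$ has a fixed sign and $|\kappa|\gtrsim1$. We take $T=10^{n+1}$. The bounds \eqref{small} and \eqref{labels}, and Lemma \ref{geom}, are available, as they do not use the fluxes.

Let $a,b$ be given by \eqref{ab} with $p_*=q_*=0$. Both equal $p_0$ at $t=0$. In $S_T\cap\{Y\le0\}$ we have $|Y|\les r\sim X$. Let $N<\infty$ be the least constant such that $|a|\le N$ and $|b|\le N(r/|Y|)^{1/4}$ in this region. By \eqref{id3} and Lemma \ref{geom}, $a$ changes by $O(\de N)$ along each incoming characteristic. Along outgoing characteristics we get
$$|b|\le\eta+C\de N\log(Cr/|Y|).$$
It follows that $N\les\eta$.

Now consider the characteristic $Y=0$, parametrized by $r$. On it,
$$a(r)=p_0(\varrho(r))+O(\de\eta),\qquad \varrho(r)=(2+O(\de))r,$$
where $\varrho(r)$ is the initial radius of the incoming characteristic through the point. Since $L(r\phi)=\sqrt c\,a$, we also have
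$$g(r)=a(r)-\sqrt c\,\phi=a(r)-\frac1r\int_0^ra(r')\,dr'+O(\de\eta).$$
Let $1\le j\le n$ and $2r\in10^j[4/3,3/2]$. Then $p_0(\varrho(r))=\eta$. On the other hand, $p_0(\varrho(r'))=0$ for $2r'\in10^j[1/4,11/12]$, and these $r'$ fill at least $4/9$ of $[0,r]$. Thus $g(r)\ge\eta/3$ if $\de$ is small.

The flux of the characteristic $Y=0$ in $S_T$ is therefore $\gtrsim n\eta^2$. As $\beta$ vanishes at the origin and $\kappa$ has a fixed sign, \eqref{id2} gives $\sup|\beta|\gtrsim n\eta^2\sim\log(1/\eta)$. For small $\eta$ this contradicts $|\beta|\les\de$. Theorem \ref{sharp} follows, with $\de_0$ a small multiple of $\de$.

\end{document}
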